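\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\tM}{\widetilde M}
\newcommand{\tP}{\widetilde P}
\newcommand{\tf}{\tilde f}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Prop}[Teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Df}{Definition}[section]

\title{Countably expansive homeomorphisms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuum-wise expansive homeomorphisms of a closed surface $M$ that do not have arbitrarily small horseshoes. This class contains the $N$-expansive homeomorphisms, for every $N$, and the countably expansive ones. We prove that such a homeomorphism is expansive as soon as its nonwandering set has an interior point. No condition on the nonwandering set is needed unless $M$ has the orientable surface of genus two as a connected summand. On every surface with such a summand we construct a chain transitive $2$-expansive homeomorphism that is not expansive.
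\end{abstract}

\section{Introduction}

Expansive homeomorphisms go back to Utz \cite{Ut}. They are the systems in which any two orbits can be told apart at a fixed scale. On surfaces they are classified: Lewowicz \cite{Le} and Hiraide \cite{Hi} proved that they are conjugate to Anosov or pseudo-Anosov maps. Several weaker notions have been considered, among them entropy expansiveness \cite{Bo}, continuum-wise expansiveness \cite{Ka}, $N$-expansiveness \cite{Mo} and countable expansiveness, which is the same as measure expansiveness \cite{AC}. One would like to know when these notions give nothing new on a surface.

Artigue, Pacifico and Vieitez \cite{APV} showed that a $2$-expansive surface homeomorphism without wandering points is expansive. They also gave a $2$-expansive, non-expansive example on the orientable surface $\Sigma_2$ of genus two. Further examples are in \cite{Ar1} and, for all orientable surfaces of higher genus, in \cite{SDV}. Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} extended the theorem of \cite{APV} to countably expansive homeomorphisms, and to those that are both entropy expansive and continuum-wise expansive, under the additional hypothesis of shadowing. Continuum-wise expansiveness alone is not enough. The antipodal quotient of a linear Anosov map is a transitive continuum-wise expansive homeomorphism of the sphere, and it has arbitrarily small horseshoes \cite{PV,Ar2}.

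In this paper we remove the hypothesis of shadowing, weaken the condition on the nonwandering set $\Omega(f)$, and determine the surfaces on which that condition can be omitted.

We need some definitions. Throughout, $M$ is a compact connected surface without boundary, orientable or not, and $f\colon M\to M$ is a homeomorphism. Put
$$\Gamma_\epsilon(x)=\{y\in M:\dist(f^n(x),f^n(y))\le\epsilon\text{ for all }n\in\Z\}.$$

\begin{Df}
We call $f$ \emph{expansive}, \emph{$N$-expansive}, \emph{countably expansive} or \emph{entropy expansive} if, for some $\epsilon>0$, every $\Gamma_\epsilon(x)$ is a point, has at most $N$ points, is countable, or has zero topological entropy, respectively. We call $f$ \emph{continuum-wise expansive} (\emph{cw-expansive}) with constant $c>0$ if every nontrivial continuum has an iterate of diameter greater than $c$.
\end{Df}

\begin{Df}[Compare \cite{ACCV}]
An \emph{$\epsilon$-horseshoe} is a compact set $K$ such that $\diam f^j(K)\le\epsilon$ for all $j\in\Z$ and, for some $N\ge1$, $f^N(K)=K$ and $f^N|_K$ factors onto the full shift on two symbols. We say that $f$ has \emph{no small horseshoes} if it has no $\epsilon$-horseshoe for some $\epsilon>0$.
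\end{Df}

Nontrivial continua and horseshoes are uncountable. So countably expansive homeomorphisms, and in particular $N$-expansive ones, are cw-expansive and have no small horseshoes. Entropy expansive homeomorphisms have no small horseshoes either. We prove three theorems.

\begin{maintheorem}\label{TeoA}
Let $f\colon M\to M$ be cw-expansive with no small horseshoes. If $\Omega(f)$ has nonempty interior then $f$ is expansive.
\end{maintheorem}

\begin{maintheorem}\label{TeoB}
Let $f\colon M\to M$ be cw-expansive with no small horseshoes. If $f$ is not expansive then $\chi(M)<0$ and the Nielsen--Thurston decomposition of $f$ has at least two pseudo-Anosov pieces. In particular $M=\Sigma_2\#M'$ for some closed surface $M'$, possibly the sphere.
\end{maintheorem}

\begin{maintheorem}\label{TeoC}
Every closed surface of the form $\Sigma_2\#M'$ carries a chain transitive $2$-expansive homeomorphism that is not expansive.
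\end{maintheorem}

Together with \cite{Le,Hi}, the last two give the following.

\begin{Cor}
Every countably expansive homeomorphism of $M$ is expansive if and only if $M$ is the sphere, the torus, or a connected sum of at most four projective planes. A countably expansive homeomorphism of the torus is conjugate to an Anosov map. On any surface, one that is isotopic to a pseudo-Anosov map is expansive, and none is isotopic to the identity.
\end{Cor}

By \cite{Le,Hi} the three hypotheses of Theorem \ref{TeoA} are also necessary. The identity, the map of the sphere mentioned above and Theorem \ref{TeoC} show that none of them can be dropped. Theorem \ref{TeoC} also shows that $\Omega(f)$ cannot be replaced by the chain recurrent set.

The idea that a recurrent bi-asymptotic pair of points produces a small horseshoe appears in \cite{PV} and, through shadowing, in \cite{ACCV}. We obtain the horseshoe from one-dimensional covering relations in the local quotients by stable continua. These quotients were introduced by Artigue \cite{Ar2}. In the direction opposite to Theorem \ref{TeoB}, Garc\'\i a-Sassi and Tal \cite{GT} start from a pseudo-Anosov isotopy class and produce a mixing cw-expansive factor.

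Section \ref{s-stable} collects the properties of stable continua that we use. In Section \ref{s-gates} we introduce gates and show that a recurrent gate is never folded. Section \ref{s-cores} deals with the nonwandering set of a general cw-expansive homeomorphism. Theorem \ref{TeoA} is proved in Section \ref{s-exp} and Theorem \ref{TeoB} in Section \ref{s-B}. The examples are constructed in Section \ref{s-C}.

\section{Stable continua for cw-expansive homeomorphisms of surfaces}\label{s-stable}

Until the end of Section \ref{s-B}, $f$ is cw-expansive with constant $c$. We fix a Riemannian metric and take $c$ so small that closed balls of radius at most $2c$ are discs that lift isometrically to the universal cover. Discs are closed topological discs, and limits of continua are taken in the Hausdorff metric. We use the basic facts of continuum theory \cite{Na}. For instance, a continuum contains subcontinua of every smaller diameter through each of its points.

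A continuum $C$ is \emph{stable} if $\diam f^n(C)\to0$ as $n\to+\infty$, and \emph{unstable} if it is stable for $f^{-1}$. The union of two intersecting stable continua is stable. For $X\subset M$ we write $\omega(X)=\bigcap_{k}\overline{\bigcup_{n\ge k}f^n(X)}$, and $\alpha(X)$ for the same set for $f^{-1}$. The next lemma is due to Kato \cite{Ka,Ka2}.

\begin{Lem}\label{kato}
There are $\delta\in(0,c)$ and a sequence $\kappa_n\to0$ such that the following hold for $f$ and for $f^{-1}$, where $C$ denotes a continuum.
\begin{enumerate}
\item[(a)] If $C$ and $f^n(C)$ have diameter at most $\delta$, then $\diam f^i(C)\le c$ for $0\le i\le n$.
\item[(b)] If $\diam f^i(C)\le c$ for all $i\ge0$, then $\diam f^n(C)\le\kappa_n$ for all $n\ge0$.
\item[(c)] Every point lies in a stable continuum of diameter $\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
If (a) fails for every $\delta$, there are continua $C_k$ and times $n_k$ such that the diameters of $C_k$ and $f^{n_k}(C_k)$ tend to $0$ and, after passing to subcontinua, $\max_{0\le i\le n_k}\diam f^i(C_k)=c$. If the maximum is attained at $i_k$, then $i_k\to\infty$ and $n_k-i_k\to\infty$. A limit of $f^{i_k}(C_k)$ contradicts cw-expansiveness. If (b) fails, a limit of suitable continua $f^{n_k}(C_k)$ gives the same contradiction. Item (c) holds for all sufficiently small $\delta$ by \cite[Theorem 1.6]{Ka2}; see also \cite[\S2.3]{Ar2}.
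\end{proof}

We call a set \emph{small} if its diameter is at most $\delta$. The lemma has the following consequences, which also hold for $f^{-1}$.
\begin{enumerate}
\item[(S1)] A small stable continuum $C$ satisfies $\diam f^n(C)\le\kappa_n$, so limits of small stable continua are stable. No nontrivial continuum is both stable and unstable. Every nonempty open set contains nontrivial continua of each kind.
\item[(S2)] If a continuum $C$ is not stable, then $f^n(C)$ is small for only finitely many $n\ge0$.
\item[(S3)] If $C_k$ and $f^{n_k}(C_k)$ are small continua and $n_k\to+\infty$, then every limit of $f^{n_k}(C_k)$ is unstable. Hence, if $C$ is small and not stable, each point of $\omega(C)$ lies in an unstable continuum of diameter $\delta$ contained in $\omega(C)$.
\end{enumerate}

Let $p\colon\tM\to M$ be the universal covering and $\tf$ a lift of $f$. Stable and unstable continua in $\tM$ are defined using $\tf$, and they do not depend on the lift. By the choice of $c$, Lemma \ref{kato} and (S1) also hold in $\tM$.

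\subsection{Plaques}

\begin{Df}
A subset of $M$ or $\tM$ is \emph{$s$-bounded} if the stable continua contained in it shrink uniformly under forward iteration. It is \emph{$u$-bounded} if it is $s$-bounded for $f^{-1}$. In an $s$-bounded disc $B$, the \emph{plaque} of a point $x$ is the union of the stable continua in $B$ that contain $x$.
\end{Df}

By (S1), a set is $s$-bounded if and only if a single iterate sends all its stable continua to small sets. In particular small sets are $s$-bounded. The following lemma is in the spirit of \cite{Ar2}. Note that the plaques need not be locally connected.

\begin{Lem}\label{dendrite}
The plaques of an $s$-bounded disc $B$ are stable continua that meet $\partial B$. They form an upper semicontinuous decomposition of $B$, and the quotient $T_B$ is a dendrite.
\end{Lem}

\begin{proof}
Any two points of a plaque lie in a stable continuum in $B$. By uniform shrinking the closure of the plaque is stable, and so equals the plaque. Uniform shrinking also shows that a limit of plaques lies in a plaque, which is upper semicontinuity. A plaque $S$ that missed $\partial B$ would, by boundary bumping, contain every stable continuum that meets it. Then all iterates of $S$ would have diameter at least $\delta$ by Lemma \ref{kato}(c), which is absurd.

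A continuum is a dendrite if any two of its points are separated by a third \cite[Theorem 10.2]{Na}. Let $S_0\ne S_1$ be plaques. Disjoint continua in $B$ cannot join linked pairs of boundary points. Hence exactly two components $\beta,\beta'$ of $\partial B\setminus(S_0\cup S_1)$ have one end in $S_0$ and the other in $S_1$. Neither $S_0$ nor $S_1$ separates $\beta$ from $\beta'$. By the Phragm\'en--Brouwer property of the disc, $\beta$ and $\beta'$ lie in the same component $O$ of $B\setminus(S_0\cup S_1)$. Linking shows that $O\cap\partial B=\beta\cup\beta'$.

The plaque of a point of $O$ lies in $O$, so it meets $\beta$ or $\beta'$. These two conditions define nonempty relatively closed subsets that cover $O$. Thus some plaque meets both arcs, and it separates $S_0$ from $S_1$.
\end{proof}

We write $\pi_B\colon B\to T_B$ for the projection. Recall that two points of a dendrite are joined by a unique arc. This arc lies in every subcontinuum containing the two points, and each of its interior points separates them.

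\section{Gates and small horseshoes}\label{s-gates}

In this section we iterate arcs of the dendrites $T_B$. Parameter intervals, denoted by $J$ or $L$, are closed and nontrivial.

\begin{Df}
A \emph{gate} is a set $P=\pi_B^{-1}(I)$, where $B\subset M$ is a small disc and $I\subset T_B$ is an arc parametrized by $[0,1]$. The disc and the parametrization are part of the data. We write $P_t$ for the plaque with parameter $t$, and $P_J=\bigcup_{t\in J}P_t$. A continuum \emph{crosses} $P$ if it lies in $B$ and meets $P_0$ and $P_1$.
\end{Df}

A gate is a small continuum that is not stable, and each $P_J$ is again a gate. A continuum $C$ that crosses $P$ meets every $P_t$, so $\omega(P)\subset\omega(C)$ by (S1). If $f^n(P_J)$ lies in an $s$-bounded disc $B'$, then each $f^n(P_t)$, $t\in J$, lies in a plaque of $B'$. This defines a continuous \emph{induced map} $J\to T_{B'}$.

Since $\diam f^n(P_t)\le\kappa_n$ and the decomposition is upper semicontinuous, we have:
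\begin{enumerate}
\item[(G1)] The function $t\mapsto\diam f^n(P_{[t_0,t]})$ is monotone, starts at a value at most $\kappa_n$, and has jumps of size at most $\kappa_n$. The same is true to the left of $t_0$.
\item[(G2)] If an open set $V$ meets $\omega(P)$, then $f^n(P_J)\subset V$ for some $n$ and $J$.
\end{enumerate}

\begin{Lem}\label{finite}
For $0<\rho\le\delta/4$ there is a finite family $\cG_\rho$ of gates, whose discs are balls of diameter at most $3\rho$, such that:
\begin{enumerate}
\item every unstable continuum of diameter $\rho$ crosses a member of $\cG_\rho$;
\item for every gate $Q$ and all large $n$, some $f^n(Q_J)$ crosses a member of $\cG_\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
An unstable continuum $U$ of diameter $\rho$ lies in the interior of a ball $B$ of radius $3\rho/2$, and it contains points $x,y$ in different plaques. Let $P$ be the gate given by an arc in the interior of the arc from $\pi_B(x)$ to $\pi_B(y)$. Both $P_0$ and $P_1$ separate $x$ from $y$ in $B$. Hence every continuum close to $U$ crosses $P$.

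The unstable continua of diameter $\rho$ form a compact family. So finitely many of these gates suffice for all the continua in a neighborhood of this family. By (S2) and (G1) there are intervals $J_n$ with $\diam f^n(Q_{J_n})\to\rho$. By (S3), $f^n(Q_{J_n})$ lies in that neighborhood for all large $n$.
\end{proof}

Write $P\to Q$ if $f^n(P_J)$ crosses $Q$ for some $n\ge0$ and some $J$. Write $P\rightsquigarrow Q$ if a chain of such arrows leads from $P$ to $Q$. If $N$ is the total time of the chain, then every plaque of $Q$ contains the image under $f^N$ of a plaque of $P$. In particular $\omega(Q)\subset\omega(P)$.

\begin{Df}
A gate $P$ is \emph{recurrent} if $P\rightsquigarrow Q$ implies $Q\rightsquigarrow P$.
\end{Df}

If $P$ is recurrent and $P\rightsquigarrow Q$, then $Q$ is recurrent. This applies to $Q=P_J$.

\begin{Lem}\label{recurrent}
For every gate $Q$ there is a recurrent gate $P$ with $Q\rightsquigarrow P$.
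\end{Lem}

\begin{proof}
By Lemma \ref{finite}, every gate leads to a member of $\cG=\cG_{\delta/4}$. Among the members to which $Q$ leads, choose $P$ leading to the fewest members of $\cG$. If $P\rightsquigarrow Q'$, then $Q'\to P'$ for some $P'\in\cG$. By minimality, $P'$ leads to the same members of $\cG$ as $P$ does, and $P$ is one of them. So $Q'\rightsquigarrow P$.
\end{proof}

The next proposition is the only place where horseshoes appear.

\begin{Prop}[No folds]\label{nofold}
Suppose that $f$ has no $c$-horseshoe. Let $P$ be a recurrent gate and $n\ge0$. If $f^n(P_J)$ lies in a small disc $B'$, then the induced map $\phi\colon J\to T_{B'}$ is injective.
\end{Prop}

\begin{proof}
Suppose that $\phi(t_0)=\phi(t_2)$ with $t_0<t_2$. As $P_{[t_0,t_2]}$ is not stable, there is $t_1\in(t_0,t_2)$ with $\phi(t_1)\ne\phi(t_0)$. Both $\phi([t_0,t_1])$ and $\phi([t_1,t_2])$ contain the arc from $\phi(t_0)$ to $\phi(t_1)$. Let $Q$ be the gate given by a subarc that avoids $\phi(t_1)$. Removing a neighborhood of $t_1$, we get disjoint intervals $J_0,J_1\subset J$ such that $f^n(P_{J_0})$ and $f^n(P_{J_1})$ both cross $Q$.

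Since $P$ is recurrent, there is a chain $Q=Q^0\to\dots\to Q^k=P$. Choose intervals $L_j$ and times $n=N_0\le\dots\le N_k=N$ such that $f^{N_{j+1}-N_j}(Q^j_{L_j})$ crosses $Q^{j+1}$. The sets
$$D_i=\{x\in P_{J_i}:f^{N_j}(x)\in Q^j_{L_j}\text{ for }0\le j<k\},\qquad i=0,1,$$
are compact and disjoint. Lemma \ref{kato}(a), applied to $P_J$ and to each $Q^j_{L_j}$, gives $\diam f^l(D_0\cup D_1)\le c$ for $0\le l\le N$. Following the chain backwards we see that, for $i=0,1$, every plaque of $P$ contains the image under $f^N$ of a plaque of $P$ lying in $D_i$. In particular $N\ge1$. By induction, every finite word in $\{0,1\}$ is the itinerary under $f^N$ of some point with respect to $D_0,D_1$.

Let $K=\bigcap_{l\in\Z}f^{lN}(D_0\cup D_1)$. By compactness the itinerary map $K\to\{0,1\}^\Z$ is onto. So $K$ is a $c$-horseshoe, a contradiction.
\end{proof}

\section{Cores and the nonwandering set}\label{s-cores}

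Here we assume only that $f$ is cw-expansive. We shall see that an interior point of $\Omega(f)$ forces the iterates of every gate to accumulate on all of $M$. The minimal sets that we use are related to Kato's chaotic continua \cite{Ka3}.

\begin{Df}
A \emph{$u$-core} is a set that is minimal among the compact invariant sets containing a nontrivial unstable continuum. An \emph{$s$-core} is a $u$-core of $f^{-1}$.
\end{Df}

A compact invariant set that contains a nontrivial unstable continuum contains one of diameter $\delta$. By (S1) and Zorn's lemma it contains a $u$-core. By (S3), a compact invariant set that contains any nontrivial continuum contains a $u$-core or an $s$-core.

Let $\Lambda$ be a $u$-core. Minimality and (S3) give the first of the following properties.
\begin{enumerate}
\item[(C1)] If $C$ is a small continuum that is not stable and $\omega(C)\subset\Lambda$, then $\omega(C)=\Lambda$. Hence each point of $\Lambda$ lies in an unstable continuum of diameter $\delta$ contained in $\Lambda$.
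\item[(C2)] If an open set $V$ meets $\Lambda$, then $\Lambda\subset\alpha(V)$.
\end{enumerate}
To see (C2), let $V'$ be another open set that meets $\Lambda$. By (C1), $V'\cap\Lambda$ contains a continuum whose $\omega$-limit is $\Lambda$. So $f^{-n}(V)$ meets $V'$ for arbitrarily large $n$.

We need a version of the theta-curve theorem for arbitrary continua.

\begin{Lem}\label{theta}
Let $A_0,A_1\subset\R^2$ be disjoint continua, and let $C_1,C_2,C_3\subset\R^2$ be pairwise disjoint continua, each meeting $A_0$ and $A_1$. Then, after renumbering, $C_2$ meets a bounded component of the complement of $A_0\cup A_1\cup C_1\cup C_3$.
\end{Lem}

\begin{proof}
Take a subcontinuum $C_i'\subset C_i$ irreducible between $A_0$ and $A_1$. Then $V_i=C_i'\setminus(A_0\cup A_1)$ is connected and dense in $C_i'$ \cite[\S48]{Ku}. Fix a point $z$ outside a disc that contains all five continua. If the lemma fails, there are polygonal paths $\beta_i$ from $z$ to $V_i$ that avoid $A_0\cup A_1$ and $C_j$ for $j\ne i$.

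Choose pairwise disjoint open neighborhoods $N_i$ of $C_i$ such that $N_i$ misses $\beta_j$ for $j\ne i$. The component of $N_i\setminus(A_0\cup A_1)$ that contains $V_i$ contains an open polygonal arc $\gamma_i$ running from $A_0$ to $A_1$. Prolong $\beta_i$ inside this component so that it reaches $\gamma_i$, and stop it at its first point $z_i$ on $\gamma_i$. Now thicken $A_0$ and $A_1$ slightly to connected polygonal sets. These two sets and $\bigcup_i(\beta_i\setminus\{z_i\})$ are disjoint and path connected, and each is joined to $z_1,z_2,z_3$ along the $\gamma_i$ or the $\beta_i$. We obtain a plane graph with a $K_{3,3}$ minor, which is impossible.
\end{proof}

\begin{Lem}\label{basin}
Let $\Lambda$ be a $u$-core.
\begin{enumerate}
\item There is an open set $R$ that meets $\Lambda$ and satisfies $\omega(R)\subset\Lambda$.
\item If $\Lambda$ contains a nontrivial stable continuum, then $\Lambda=M$ and $M$ is also an $s$-core.
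\end{enumerate}
\end{Lem}

\begin{proof}
A nontrivial continuum has arbitrarily many disjoint nontrivial subcontinua. So by (S2), $\Lambda$ contains arbitrarily many disjoint unstable continua of diameter $\delta/4$. Three of them, $U_1,U_2,U_3$, cross the same gate $P\in\cG_{\delta/4}$. Let $B$ be its ball. By Lemma \ref{theta} we may assume that $U_2$ meets a component $R\subset B$ of $M\setminus(P_0\cup P_1\cup U_1\cup U_3)$. The plaque of a point of $R$ reaches $\partial B$, so it meets $\partial R$. Since it is neither $P_0$ nor $P_1$, it meets $U_1\cup U_3\subset\Lambda$. Item 1 follows from (S1).

Now suppose that $\Lambda$ contains a nontrivial stable continuum, and hence an $s$-core $\Lambda'$. By item 1 for $f^{-1}$, some open set $V$ meets $\Lambda'$ and has $\alpha(V)\subset\Lambda'$. Then (C2) gives $\Lambda=\Lambda'$.

Thus each $x\in R\cap U_2$ lies in a stable continuum of diameter $\delta>\diam B$ contained in $\Lambda$. A subcontinuum of it joins $x$ to $\partial B$ inside the plaque of $x$, and it meets $U_1$ or $U_3$ as before. The set $R\cap U_2$ contains a nontrivial unstable continuum, so it meets infinitely many plaques. We therefore find three disjoint continua in $\Lambda\cap B$ that join $U_2$ to the same $U_j$, $j\in\{1,3\}$. A second application of Lemma \ref{theta} gives a small open set $R'$ that meets $\Lambda$ and has $\partial R'\subset\Lambda$.

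Every nonempty open subset of $R$ contains a small nontrivial unstable continuum $C$, and $\omega(C)=\Lambda$ by (C1). So some $f^n(C)$ meets $R'$ and is not small. It must meet $\partial R'$, and therefore $C$ meets $\Lambda$. This proves that $R\subset\Lambda$. If $\Lambda\ne M$, then the compact invariant set $\partial\Lambda$ separates $M$. It then contains a nontrivial continuum, and hence a $u$-core or an $s$-core. Since $\partial\Lambda\ne\Lambda$ and $\Lambda$ is a core of both kinds, this is impossible.
\end{proof}

\begin{Prop}\label{dichotomy}
If $M$ is not a $u$-core, then $\Omega(f)$ has empty interior, and the intersection of a $u$-core with an $s$-core contains no nontrivial continuum.
\end{Prop}

\begin{proof}
Suppose that the interior $O$ of $\Omega(f)$ is nonempty. Then $\overline O$ contains a $u$-core $\Lambda$, and the set $R$ of Lemma \ref{basin} meets $O$. Every nonwandering point of $R$ belongs to $\omega(R)$. So $\Lambda$ contains the open set $R\cap O$, and $\Lambda=M$ by Lemma \ref{basin}(2).

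If the intersection of a $u$-core and an $s$-core contains a nontrivial continuum, then it contains a nontrivial stable or unstable one. Lemma \ref{basin}(2), for $f$ or for $f^{-1}$, shows again that $M$ is a $u$-core.
\end{proof}

\section{Expansiveness}\label{s-exp}

In this section and the next we assume that $f$ has no small horseshoes, and we choose $c$ so that there is no $c$-horseshoe. As in \cite{APV}, expansiveness comes from excluding bi-asymptotic sectors. We use the following theorem of Artigue.

\begin{Teo}[{\cite[Theorem 6.8.5]{Ar2}}]\label{cw1}
A homeomorphism $f$ of a closed surface is expansive if there is $\eta>0$ with the following property: continua $S$ and $U$ such that $\diam f^n(S)\le\eta$ and $\diam f^{-n}(U)\le\eta$ for all $n\ge0$ have at most one common point.
\end{Teo}

\begin{Prop}\label{coreexp}
If $M$ is a $u$-core then $f$ is expansive.
\end{Prop}

\begin{proof}
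If not, by Theorem \ref{cw1} there are a stable continuum $S$ and an unstable continuum $U$, of diameter at most $\delta/10$, with at least two common points. By (S1), $S\cap U$ is disconnected. By Janiszewski's theorem \cite[\S61]{Ku}, $M\setminus(S\cup U)$ has a component $D$ inside the ball of radius $\delta/10$ around a point $x\in S\cap U$. Let $B$ be the closed ball of radius $\delta/2$ around $x$, and let $U'\supset U$ be the plaque of $x$ in $B$ for $f^{-1}$. Being unstable, $U'$ has empty interior. Fix $y\in D\setminus U'$.

Let $P$ be a recurrent gate. By (C1), $\omega(P_{[1/3,2/3]})=M$. So there are $n_k\to\infty$ and $t_k\in[1/3,2/3]$ with $f^{n_k}(P_{t_k})\to\{y\}$. By (G1), and by (S2) for $P_{[0,1/3]}$ and $P_{[2/3,1]}$, there are $a_k<t_k<b_k$ such that the diameters of
$$C_k=f^{n_k}(P_{[a_k,t_k]})\quad\text{and}\quad C_k'=f^{n_k}(P_{[t_k,b_k]})$$
tend to $\delta/4$. By (S3), all limits of these continua are unstable continua through $y$. They lie in the interior of $B$, and so they miss $U'$.

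Thus, for large $k$, the continua $C_k$ and $C_k'$ lie in $B$ and miss $U$, and $f^{n_k}(P_{t_k})\subset D$. Since $\diam D\le\delta/5$, both continua meet $\partial D$, and they do so at points of $S$. Hence the induced map $[a_k,b_k]\to T_B$ takes the value $\pi_B(S)$ on both sides of $t_k$. This contradicts Proposition \ref{nofold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoA}]
By Proposition \ref{dichotomy}, $M$ is a $u$-core. Apply Proposition \ref{coreexp}.
\end{proof}

\section{Proof of Theorem \ref{TeoB}}\label{s-B}

Assume now that $f$ is not expansive. Then $M$ is not a $u$-core, and Proposition \ref{dichotomy} applies. All the hypotheses also hold for $f^{-1}$. We first extend Proposition \ref{nofold} to arbitrary discs in $\tM$. Then we obtain from each recurrent gate a closed curve whose length grows exponentially in homotopy.

\begin{Lem}\label{stretch}
Let $P$ be a recurrent gate.
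\begin{enumerate}
\item $\omega(P)$ is a $u$-core.
\item There are $m\ge1$ and disjoint intervals $J_1<J_2<J_3<J_4$ in $(0,1)$ such that $f^m(P_{J_i})\subset P$ and the induced maps $\phi_i\colon J_i\to[0,1]$ are increasing homeomorphisms.
\item $P$ contains a nontrivial unstable continuum.
\end{enumerate}
\end{Lem}

\begin{proof}
The set $\omega(P)$ contains a $u$-core $\Lambda$. By Lemma \ref{basin}(1) and (G2), $\omega(P_J)\subset\Lambda$ for some $J$. Since $P_J\rightsquigarrow P$, item 1 follows.

Say that $Q$ \emph{stretches onto} $Q'$ if, for some $n\ge0$ and some $J$, $f^n(Q_J)\subset Q'$ and the induced map $J\to[0,1]$ is a homeomorphism. This relation is transitive. By Proposition \ref{nofold} it holds whenever $Q$ is recurrent and $Q\to Q'$. So every $P_J$ stretches onto $P$. Apply this to four disjoint intervals in $(0,1)$, obtaining times $n_1,\dots,n_4\ge1$. Put $m=2n_1n_2n_3n_4$ and take the $(m/n_i)$-th iterate of the $i$-th induced map. As $m/n_i$ is even, this iterate is increasing, which proves item 2.

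Finally, for $L_k=\phi_1^{-k}([0,1])$ the continuum $f^{km}(P_{L_k})$ lies in $P$ and meets $P_0$ and $P_1$. Any limit of these continua is unstable by (S3).
\end{proof}

\subsection{Stable continua in the universal cover}

A gate is lifted to $\tM$ together with its disc, and chains of arrows lift accordingly.

\begin{Lem}\label{injective}
Let $\tP$ be a lift of a recurrent gate $P$, and let $F$ be a lift of $f^n$, $n\ge0$. If $F(\tP)$ lies in an $s$-bounded disc $B'\subset\tM$, then the induced map $[0,1]\to T_{B'}$ is injective.
\end{Lem}

\begin{proof}
Choose $r\ge0$ such that $\diam\tf^r(S)<\delta/8$ for every plaque $S$ of $B'$. Each parameter has an interval neighborhood $J$ in $[0,1]$ with $\diam\tf^rF(\tP_J)<\delta/8$. Suppose that $t,t'\in J$ are sent to the same plaque $S$. The projection of $\tf^r(S\cup F(\tP_J))$ lies in a small disc, and in this disc $f^{r+n}(P_t)$ and $f^{r+n}(P_{t'})$ belong to the same plaque. By Proposition \ref{nofold}, $t=t'$. So the induced map is locally injective. Since a dendrite contains no simple closed curve, it is injective.
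\end{proof}

\begin{Prop}\label{bounded}
The surface $\tM$ is a plane, and all its compact subsets are $s$-bounded and $u$-bounded.
\end{Prop}

\begin{proof}
Call a compact subset of $\tM$ \emph{$u$-large} if it has no $u$-bounded neighborhood. Define \emph{$s$-large} in the same way, and say \emph{large} if one of the two holds. If $\tM$ is a plane, put $E=\tM$. If $\tM$ is a sphere, take a $u$-core $\Lambda$, which is a proper subset of $M$, and let $E$ be the complement of a point outside the $u$-large set $p^{-1}(\Lambda)$. In both cases it is enough to show that the plane $E$ contains no large set.

\medskip
\noindent\emph{Claim. A $u$-large continuum $X\subset E$ that does not separate $E$ is also $s$-large, and it contains a $u$-large continuum that projects into a $u$-core.}
\medskip

For each $k$ there is an unstable continuum $U_k$ in the $1/k$-neighborhood of $X$ such that $\tf^{-k}(U_k)$ is not small. A subcontinuum of $\tf^{-k}(U_k)$ crosses a lift of a gate $Q\in\cG_{\delta/4}$. We pass to a subsequence on which $Q$ is constant. Fix a chain, of total time $N$, from $Q$ to a recurrent gate $P$. Lifting it, we find a lift of $P$ all of whose plaques meet $\tf^{N-k}(U_k)$. So, for a fixed lift $\tP$, there are lifts $F_k$ of $f^{k-N}$ such that $F_k(\tP)$ lies within $1/k+\kappa_{k-N}$ of $X$. Any limit $Y$ of $F_k(\tP)$ lies in $X$ and projects into the $u$-core $\omega(P)$. By Lemma \ref{stretch}(3), $\tP$ contains a nontrivial unstable continuum, and its images under the $F_k$ show that $Y$ is $u$-large.

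Suppose that $X$ is not $s$-large. A nonseparating plane continuum has arbitrarily close disc neighborhoods, so $X$ lies in the interior of an $s$-bounded disc $B'$. Take $\rho\le\delta/4$ such that $B'$ contains the $4\rho$-neighborhood of $X$. Let $l$ be the number of lifts of members of $\cG_\rho$ whose discs lie in $B'$, and choose $l+1$ disjoint intervals in $[0,1]$. For large $k$, $F_k(\tP)$ lies within $\rho$ of $X$. By Lemma \ref{finite}(2), each of the chosen intervals then contains a $J$ such that $F_k(\tP_J)$ crosses one of these $l$ lifts. Two of them cross the same lift, which contradicts Lemma \ref{injective}. The claim is proved, and it also holds with $s$ and $u$ interchanged.

Now assume that $E$ contains a large set, and hence a large disc. A nested intersection of large nonseparating continua is again one. So there is a minimal large nonseparating continuum $X\subset E$, and by (S1) it is not a point. By the claim, $X$ contains large continua $Y^+$ and $Y^-$ that project into a $u$-core and an $s$-core, respectively. The union of $Y^\pm$ with its bounded complementary components in $E$ is a large nonseparating subcontinuum of $X$, and so it equals $X$. Therefore the nontrivial continuum $\partial X$ lies in $Y^+\cap Y^-$. This contradicts Proposition \ref{dichotomy}.
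\end{proof}

\subsection{Growth of closed curves}

We now know that $\chi(M)\le0$. When $\chi(M)<0$ we fix an auxiliary hyperbolic metric, and we identify each essential free homotopy class of loops with its closed geodesic.

\begin{Prop}\label{growth}
Let $P$ be a recurrent gate and let $m$ be as in Lemma \ref{stretch}. There is an essential free homotopy class $\gamma$ that is represented in every neighborhood of $P\cup f^{-m}(P)$. Moreover:
\begin{enumerate}
\item if $M$ is the torus, then $f$ acts on $H_1(M;\Z)$ with spectral radius greater than $1$;
\item if $\chi(M)<0$, then the length of $f^{mk}(\gamma)$ grows exponentially with $k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a lift $\tP$. The \emph{leaf} of a point of $\tM$ is the union of the stable continua that contain it. Leaves partition $\tM$, and they are permuted by the lifts of the powers of $f$. Let $\ell_t$ be the leaf that contains $\tP_t$. By Proposition \ref{bounded} and Lemma \ref{injective}, $[0,1]$ embeds in $T_{B'}$ for every disc $B'\supset\tP$. So the leaves $\ell_t$ are distinct. Also,
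\begin{equation}\label{between}
\text{if $r<t<r'$, every continuum that meets $\ell_r$ and $\ell_{r'}$ meets $\ell_t$.}
\end{equation}
To see this, enlarge the continuum inside $\ell_r$ and $\ell_{r'}$ until it meets $\tP_r$ and $\tP_{r'}$, and project it to $T_{B'}$ for a large disc $B'$.

For $0<t<1$, let $W_t^+$ be the union of the continua that miss $\ell_t$ and meet $\ell_r$, where $r>t$. The choice of $r$ does not matter, because $\tP_{[r,1]}$ misses $\ell_t$. Define $W_t^-$ in the same way with $r<t$. Any two points of $W_t^\pm$ lie in a continuum contained in $W_t^\pm$. By \eqref{between}, $W_t^+\cap W_t^-=\emptyset$, the set $W_t^+$ decreases with $t$, and $W_t^-$ increases with $t$.

Let $F_i$ be the lift of $f^m$ with $F_i(\tP_{J_i})\subset\tP$. Then $F_i(\ell_t)=\ell_{\phi_i(t)}$ for $t\in J_i$, and $F_i(W_t^\pm)=W^\pm_{\phi_i(t)}$ for $t$ interior to $J_i$. Put
$$a=\phi_1^{-1}(1/2),\quad b=\phi_4^{-1}(1/2),\quad W^-=W_a^-,\quad W^+=W_b^+,\quad h=F_4^{-1}F_1.$$
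The sets $W^-$ and $W^+$ are disjoint. The map $h$ is a deck transformation with $h(\ell_a)=\ell_b$ and $h(W_a^\pm)=W_b^\pm$. Since $J_2,J_3\subset(a,b)$, we have
\begin{equation}\label{nested}
h(W^+)\subset W^+,\qquad h^{-1}(W^-)\subset W^-,\qquad F_i(W^\pm)\subset W^\pm\quad(i=2,3).
\end{equation}
Let $\gamma$ be the free homotopy class of $h$, which is essential. For $x\in\tP_a$, the continuum $\tP\cup F_4^{-1}(\tP)$ contains $x$ and $h(x)$. This gives the first assertion.

For a word $w\in\{2,3\}^k$ put $F_w=F_{w_k}\cdots F_{w_1}$. It maps the leaves $\ell_t$, $t\in J_w$, onto the leaves $\ell_t$, $t\in[0,1]$, where the $J_w$ are $2^k$ disjoint intervals in $(a,b)$. We claim that
\begin{equation}\label{cosets}
\text{the $2^k$ cosets $F_w\langle h\rangle$ are distinct.}
\end{equation}
Suppose that $F_{w'}^{-1}F_w=h^j$. By symmetry we may assume that $j\ge0$. This map sends some $\ell_t$ with $t\in J_w$ to some $\ell_{t'}$ with $t'\in J_{w'}$. If $j\ge1$, then $h^j(\ell_t)\subset h^j(W_a^+)\subset W_b^+$, whereas $\ell_{t'}\subset W_b^-$. So $j=0$, $t=t'$ and $w=w'$.

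\medskip
\noindent\emph{The torus.} Let $A$ be the action of $f^m$ on $\Z^2$, and write $F_3=F_2+v$ with $v\in\Z^2$. Then $F_w=F_2^k+\sum_{j<k}e_jA^jv$ with $e_j\in\{0,1\}$. If $A$ had spectral radius $1$, the number of these vectors would grow at most polynomially in $k$, contrary to \eqref{cosets}.

\medskip
\noindent\emph{The hyperbolic case.} Identify $\tM$ with the hyperbolic disc, and let $G$ be the deck group. All lifts extend to homeomorphisms of the closed disc. Call a point $\xi$ at infinity \emph{accessible} from $W^\pm$ if it lies in a nontrivial continuum contained in $W^\pm\cup\{\xi\}$. Let $X^\pm$ be the closure of the set of these points. By \eqref{nested}, $F_2$ and $F_3$ map $X^\pm$ into itself. The attracting fixed point $h^+$ of $h$ lies in $X^+$: take the forward $h$-iterates of a continuum in $W^+$ that joins a point to its image. Likewise the repelling fixed point $h^-$ lies in $X^-$.

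We show that $Z=X^+\cap X^-$ is empty. If $Z$ had four points, there would be two linked pairs of points at infinity, one accessible from $W^+$ and the other from $W^-$. They would be joined by disjoint continua in the closed disc, which is impossible. So $Z$ has at most three points, and these are fixed by $\Phi=F_2^6$ and $\Psi=F_3^6$. Suppose that $\xi\in Z$. Its stabilizer in $G$ is trivial or infinite cyclic, is normalized by $\Phi$, and contains $g=\Phi^{-1}\Psi$. Hence $\Phi^{-1}g\Phi=g^{\pm1}$. This gives $\Phi\Psi=\Psi\Phi$ or $\Phi^2=\Psi^2$, and both contradict \eqref{cosets}.

Since $X^-$ and $X^+$ are disjoint compact sets, some compact set $\Delta\subset\tM$ meets every geodesic from $X^-$ to $X^+$. In particular $\Delta$ meets the axis of each $F_whF_w^{-1}$, whose endpoints are $F_w(h^\pm)$. The element $h_k=F_2^khF_2^{-k}$ represents $f^{mk}(\gamma)$. Its axis meets $g_w(\Delta)$ for every $w\in\{2,3\}^k$, where $g_w=F_2^kF_w^{-1}\in G$. By \eqref{cosets}, the cosets $\langle h_k\rangle g_w$ are distinct. So a fundamental segment of this axis meets $g(\Delta)$ for at least $2^k$ elements $g\in G$. A segment of length one does so for a bounded number of elements, and item 2 follows.
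\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoB}]
Let $P$ be a recurrent gate for $f$ and $P'$ a recurrent gate for $f^{-1}$. By Proposition \ref{dichotomy}, the $u$-core $\omega(P)$ is not contained in the $s$-core $\Lambda'=\alpha(P')$. By (G2) we may replace $P$ with some $P_J$ and assume that $P\cap\Lambda'=\emptyset$. Let $\gamma,m$ and $\gamma',m'$ be given by Proposition \ref{growth} for these two gates. The compact set $P\cup f^{-m}(P)$ misses $\Lambda'$, while the backward iterates of $P'\cup f^{m'}(P')$ accumulate only on $\Lambda'$. Hence
\begin{equation}\label{disjoint}
\text{$f^i(\gamma)$ and $f^{-j}(\gamma')$ have disjoint representatives when $i+j$ is large.}
\end{equation}

On the torus, \eqref{disjoint} makes the homology class of $\gamma$ an integer eigenvector of $f_*$. Then both eigenvalues are $\pm1$, contrary to Proposition \ref{growth}. The Klein bottle is excluded too, because our hypotheses pass to its orientable double cover. Thus $\chi(M)<0$.

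We recall the subsurface filled by a family $\cF$ of closed geodesics. Divide $\cF$ into the classes generated by transverse intersection, and discard the classes supported on a single simple geodesic. Each remaining class lies in a smallest open connected subsurface bounded by simple closed geodesics. Let $S(\cF)$ be the union of these subsurfaces. This construction is monotone in $\cF$, and it commutes with homeomorphisms up to isotopy. If no member of $\cF$ crosses a member of $\cF'$ transversally, then $S(\cF)\cap S(\cF')=\emptyset$.

The subsurfaces $S_n=S(\{f^i(\gamma):i\ge n\})$ decrease, so they are eventually constant. Since $S_{n+1}$ is isotopic to $f(S_n)$, they all equal one subsurface $S$, invariant up to isotopy. Moreover $\gamma\subset S$. Otherwise the iterates of $\gamma$ would be supported on pairwise disjoint or equal simple geodesics, and their lengths would be bounded. In the same way, the backward iterates of $\gamma'$ fill an invariant subsurface $S'\supset\gamma'$. By \eqref{disjoint}, $S\cap S'=\emptyset$.

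By the Nielsen--Thurston theorem (\cite{Th}, and \cite{Wu} for nonorientable surfaces), a mapping class without pseudo-Anosov pieces has a power that is a product of Dehn twists along disjoint curves. Under such a class, lengths grow at most linearly. Apply this to a power of $f$ on the component of $S$ that contains $\gamma$, and likewise for $\gamma'$. By Proposition \ref{growth}, each of $S$ and $S'$ contains a pseudo-Anosov piece.

Each of the two pieces has nonempty boundary and negative Euler characteristic. If this characteristic is $-1$, the piece is a one-holed torus. Indeed, the mapping class groups of the pair of pants and the two-holed projective plane are finite, and that of the one-holed Klein bottle is virtually generated by a Dehn twist \cite{Ko}. (Here boundary components are regarded as punctures.) So either $M$ contains two disjoint one-holed tori, or $\chi(M)\le-3$. In both cases $M=\Sigma_2\#M'$ by the classification of surfaces.
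\end{proof}

\section{Proof of Theorem \ref{TeoC}}\label{s-C}

As in \cite{FR} and \cite{APV}, we start by gluing a derived-from-Anosov map to its inverse. We then add saddles to obtain the required surface. In contrast with \cite{APV}, we make the free separatrices of the attractor and of the repeller coincide, and we collapse them.

Let $A$ be the automorphism $(x,y)\mapsto(2x+y,x+y)$ of $\T^2$, with eigenvalue $\lambda>1$. Let $\nu\colon\R\to\T^2$ be a linear parametrization of the unstable line of $0$. It is injective, and $A\nu(u)=\nu(\lambda u)$. We use the following properties of the standard derived-from-Anosov map $g\colon\T^2\to\T^2$ (see \cite{Wi,Ro}).
\begin{itemize}
\item The torus is the disjoint union of a transitive attractor $\Lambda$ and the basin of a source. This basin can be identified with $\R^2$ so that $g(x)=\lambda x$.
\item There is a continuous map $q\colon\T^2\to\T^2$ with $qg=Aq$ and $q(x_1,x_2)=\nu(x_1)$ on the basin.
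\item The fiber $q^{-1}(\nu(u))$ is an arc, formed by the line $x_1=u$ and two endpoints in $\Lambda$, and it depends continuously on $u$. All other fibers are points.
\end{itemize}

\subsection{The construction}

Let $T^+$ and $T^-$ be two copies of the torus with the source removed, and let $\Lambda^\pm\subset T^\pm$ be the copies of $\Lambda$. Identify the point $(\sigma,\theta)$ of the cylinder $\R\times(\R/2\pi\Z)$ with $\lambda^{\pm\sigma}(\cos\theta,\sin\theta)\in T^\pm$. This glues $T^+$ and $T^-$ into $\Sigma_2$. The maps $g$ on $T^+$ and $g^{-1}$ on $T^-$ define a homeomorphism $f_0$, which on the cylinder is $(\sigma,\theta)\mapsto(\sigma+1,\theta)$.

Choose finitely many disjoint closed intervals of equal length in $(0,\pi/2)$, and let $\Theta$ be the set of their endpoints. Let $\iota$ be an involution of the circle that is the identity outside the intervals, and that either reflects each interval or exchanges it with another one by a translation. Cut the cylinder along these intervals in the circle $\sigma=0$, and glue the lower lip at $\theta$ to the upper lip at $\iota(\theta)$. A reflection adds a crosscap, and an exchange adds a handle. So we can obtain any surface $M=\Sigma_2\#M'$. Let $W=M\setminus(\Lambda^+\cup\Lambda^-)$ be the modified cylinder. The points of $\{0\}\times\Theta$ are identified in pairs, and we call the resulting points \emph{saddles}.

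Put $d(\theta)=\min\{1,\dist(\theta,\Theta)\}$, with $d=1$ if $\Theta$ is empty. Note that $d\circ\iota=d$. Let $\varphi^t$ be the flow on $W$ that moves upwards along the vertical lines with speed $\min\{1,|\sigma|+d(\theta)\}$. It is continuous, and its only fixed points are the saddles. Since $\varphi^1=f_0$ for $|\sigma|\ge2$, the map $\varphi^1$ extends to a homeomorphism $f_1$ of $M$.

The closures of the lines $\theta=\pm\pi/2$ are two disjoint invariant arcs, each joining $\Lambda^-$ to $\Lambda^+$. Collapse each of them to a point. The quotient is again homeomorphic to $M$, and $f_1$ induces a homeomorphism $f$ of it. Theorem \ref{TeoC} follows from the next proposition.

\begin{Prop}
The map $f$ is chain transitive and $2$-expansive, and it is not expansive.
\end{Prop}

\begin{proof}
After the collapse, the transitive sets $\Lambda^+$ and $\Lambda^-$ meet, so they lie in one chain class. Each saddle receives an orbit from $\Lambda^-$ and sends an orbit to $\Lambda^+$, so it lies in the same class. This class contains the $\alpha$- and $\omega$-limit sets of every point, and hence it is the whole surface. On the other hand, the points with $\sigma>1$ and $\cos\theta\ne0$ are wandering. So $f$ is not expansive by \cite{Le,Hi}.

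To prove $2$-expansiveness we map $f$ to an expansive system. Define functions $u,v$ on $W$ by
$$u=\lambda^\sigma\cos\theta\ \text{ for }\sigma\ge1,\qquad v=\lambda^{-\sigma}\cos\theta\ \text{ for }\sigma\le-1,$$
and by the rules $u\circ\varphi^t=\lambda^tu$ and $v\circ\varphi^t=\lambda^{-t}v$. Put $u=0$ on the orbits that never meet $\sigma=1$, and $v=0$ on those that never meet $\sigma=-1$. Near such orbits the corresponding hitting times tend to infinity, so $u$ and $v$ are continuous. Since the speed is at most $1$, we have $|u|\le\lambda^\sigma$ and $|v|\le\lambda^{-\sigma}$.

For $\theta\notin\Theta$, the flow takes $(-1,\iota(\theta))$ to $(1,\theta)$ in time $2+\tau(\theta)$, where $\tau=2(d-1-\log d)$. Hence, for $|\sigma|\ge1$,
$$uv=I(\theta):=\lambda^{-\tau(\theta)}\cos\theta\,\cos\iota(\theta),$$
with $I=0$ on $\Theta$. The function $I$ is continuous. The circle splits into finitely many arcs inside which $d$ and $\iota$ are affine. On each of them, $I'$ is a power of $d$ times a nonzero entire function of $\theta$. So finitely many points divide the circle into arcs on which $I$ is strictly monotone.

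Define $H^+\colon M\to\T^2$ as $q$ on $\Lambda^+$, as $\nu\circ u$ on $W$, and as $0$ on $\Lambda^-$. Define $H^-$ symmetrically, using $v$. The map $H=(H^+,H^-)$ is continuous and vanishes on the two collapsed arcs. So it passes to the quotient, where $Hf=(A\times A^{-1})H$. Since $A\times A^{-1}$ is expansive, $H$ is constant on each $\Gamma_\epsilon(x)$ for small $\epsilon$. It remains to find $\eta>0$ such that every set $X$ of three points in a fiber of $H$ has an iterate of diameter at least $\eta$.

The fiber $H^{-1}(0)$ is finite: it consists of the saddles and the two collapsed points. By symmetry we may therefore assume that $H^+\ne0$ on $X$. As $X$ is not a point, $H^+=\nu(u_0)$ on $X$ for some $u_0\ne0$. After iterating, $\lambda\le|u_0|\le\lambda^2$. The set
$$Y=(H^+)^{-1}\big(\{\nu(u):\lambda\le|u|\le\lambda^2\}\big)$$
lies in $\Lambda^+\cup\{\sigma\ge1\}$ and misses the collapsed arcs. It consists of two compact rectangles with coordinates $(u,\theta)$, where $\theta\in[-\pi/2,\pi/2]$ or $\theta\in[\pi/2,3\pi/2]$. Their edges $\cos\theta=0$ lie in $\Lambda^+$. On $Y$ we have $H^-=\nu(I(\theta)/u)$. So the points of $X$ have the same coordinate $u_0$, and angles $\theta_1<\theta_2<\theta_3$ at which $I$ takes the same value. Each of $(\theta_1,\theta_2)$ and $(\theta_2,\theta_3)$ contains one of the division points. Hence $\theta_3-\theta_1$ is bounded below by a positive constant, and by compactness of $Y$ so is $\diam X$.
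\end{proof}

\begin{Obs}
One might hope to strengthen Theorem \ref{TeoA} by proving that $f|_{\Omega(f)}$ is always expansive. This is false, even for countably expansive maps. In the construction above make no cuts, take $\iota$ to be the identity, and let $\Theta\subset(0,\pi/2)$ be a countably infinite compact set. Then $I$ and $H$ have countable fibers, so $f$ is countably expansive. But $f$ has infinitely many fixed points, so $f|_{\Omega(f)}$ is not expansive. We do not know whether $f|_{\Omega(f)}$ must be expansive when $f$ is $N$-expansive.
\end{Obs}

\begin{thebibliography}{ACCV}

\bibitem[Ar1]{Ar1} A. Artigue, \emph{Robustly N-expansive surface diffeomorphisms}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 2367--2376.

\bibitem[Ar2]{Ar2} A. Artigue, \emph{Dendritations of surfaces}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 2860--2912.

\bibitem[AC]{AC} A. Artigue, D. Carrasco-Olivera, \emph{A note on measure-expansive diffeomorphisms}, J. Math. Anal. Appl. \textbf{428} (2015), 713--716.

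\bibitem[ACCV]{ACCV} A. Artigue, B. Carvalho, W. Cordeiro, J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:1906.08831.

\bibitem[APV]{APV} A. Artigue, M. J. Pacifico, J. L. Vieitez, \emph{N-expansive homeomorphisms on surfaces}, Commun. Contemp. Math. \textbf{19} (2017); arXiv:1311.5505.

\bibitem[Bo]{Bo} R. Bowen, \emph{Entropy-expansive maps}, Trans. Amer. Math. Soc. \textbf{164} (1972), 323--331.

\bibitem[FR]{FR} J. Franks, C. Robinson, \emph{A quasi-Anosov diffeomorphism that is not Anosov}, Trans. Amer. Math. Soc. \textbf{223} (1976), 267--278.

\bibitem[GT]{GT} A. Garc\'\i a-Sassi, F. Tal, \emph{Essential factors for surface homeomorphisms}, arXiv:2610.16743.

\bibitem[Hi]{Hi} K. Hiraide, \emph{Expansive homeomorphisms of compact surfaces are pseudo-Anosov}, Osaka J. Math. \textbf{27} (1990), 117--162.

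\bibitem[Ka]{Ka} H. Kato, \emph{Continuum-wise expansive homeomorphisms}, Canad. J. Math. \textbf{45} (1993), 576--598.

\bibitem[Ka2]{Ka2} H. Kato, \emph{Concerning continuum-wise fully expansive homeomorphisms of continua}, Topology Appl. \textbf{53} (1993), 239--258.

\bibitem[Ka3]{Ka3} H. Kato, \emph{Chaotic continua of (continuum-wise) expansive homeomorphisms and chaos in the sense of Li and Yorke}, Fund. Math. \textbf{145} (1994), 261--279.

\bibitem[Ko]{Ko} M. Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata \textbf{89} (2002), 109--133.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem[Le]{Le} J. Lewowicz, \emph{Expansive homeomorphisms of surfaces}, Bol. Soc. Brasil. Mat. \textbf{20} (1989), 113--133.

\bibitem[Mo]{Mo} C. A. Morales, \emph{A generalization of expansivity}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 293--301.

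\bibitem[Na]{Na} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem[PV]{PV} M. J. Pacifico, J. L. Vieitez, \emph{Entropy-expansiveness and domination for surface diffeomorphisms}, Rev. Mat. Complut. \textbf{21} (2008), 293--317.

\bibitem[Ro]{Ro} C. Robinson, \emph{Dynamical Systems: Stability, Symbolic Dynamics, and Chaos}, CRC Press, 1995.

\bibitem[SDV]{SDV} A. Sarmiento, D. Danton, V. Pardini Val\'erio, \emph{Anomalous cw-expansive homeomorphisms on compact surfaces of higher genus}, arXiv:2512.24904.

\bibitem[Th]{Th} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem[Ut]{Ut} W. R. Utz, \emph{Unstable homeomorphisms}, Proc. Amer. Math. Soc. \textbf{1} (1950), 769--774.

\bibitem[Wi]{Wi} R. F. Williams, \emph{The ``DA'' maps of Smale and structural stability}, Proc. Sympos. Pure Math. \textbf{14} (1970), 329--334.

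\bibitem[Wu]{Wu} Y. Wu, \emph{Canonical reducing curves of surface homeomorphism}, Acta Math. Sinica (N.S.) \textbf{3} (1987), 305--313.

\end{thebibliography}
\end{document}
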